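\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Three-algebras and the Classification\\[4pt]
of ${\cal N}=8$ Gaugings}

\vskip 0.8cm
{\bf ABSTRACT}\\[2ex]
\begin{minipage}{13.5cm}\small
We solve the quadratic constraint on the embedding tensor of three-dimensional
${\cal N}=8$ theories in three settings, for any number of matter multiplets and
without an ansatz for the gauge group. For rigid superconformal theories we
classify, in every signature, the metric 3-algebras in which a maximal
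negative-definite subspace closes under the bracket. For supergravity we classify
all gaugings whose symmetric tensor is not nilpotent, and all compact or semisimple
gaugings. This completes the list of gauge groups for conformal supergravity with
the series $Sp(m)\times Sp(1)$. Finally, we determine all gaugings of ${\cal N}=8$
Poincar\'e supergravity that have a fully supersymmetric vacuum, either Minkowski
or AdS$_3$ with any ${\cal N}=(p,q)$. The previous classification covered
${\cal N}=(8,0)$ with at most eight multiplets.
\end{minipage}
\end{center}

\section{Introduction}

The theory of multiple M2-branes due to Bagger, Lambert and Gustavsson \cite{BLG}
has its fields in a real vector space $V$ with a nondegenerate metric and a triple
bracket, such that
\begin{equation}
F(x,y,z,w)=\ip{[x,y,z]}{w}
\end{equation}
is a four-form. Bergshoeff, de Roo and Hohm \cite{BRH} derived this structure by
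gauging free ${\cal N}=8$ multiplets with an embedding tensor, i.e.\ a symmetric
map $\Theta$ from $\Lambda^2V$ to $\mathfrak{so}(V)\cong\Lambda^2V$. They showed
that rigid supersymmetry requires $\Theta=F$. Supergravity with $n$ matter
multiplets, for which $V=\R^{8,n}$, also admits a self-adjoint operator $S$
\cite{sugra}. With $(x\wedge y)z=\ip{y}{z}x-\ip{x}{z}y$, the linear constraint is
then solved by
\begin{equation}\label{theta}
\Theta(x,y)z=[x,y,z]+\tfrac12\,(Sx\wedge y+x\wedge Sy)z\;.
\end{equation}
The operators $\Theta(x,y)$ span the gauge algebra $\g$. The quadratic constraint
says that $\Theta$ is $\g$-invariant,
\begin{equation}\label{QC}
[\Theta(x,y),\Theta(z,w)]=\Theta(\Theta(x,y)z,w)+\Theta(z,\Theta(x,y)w)\;.
\end{equation}
For $S=0$ this is the fundamental identity of a metric 3-algebra. The solutions
exhibited in \cite{BRH} were products of $SO(4)$ factors and, in supergravity, a
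$G_2$ gauging. It was suggested there that comparing the rigid and local theories
could lead to more.

Since then \eqref{QC} has been studied along three lines. Metric 3-algebras have
been classified when the index, the number of negative directions, is zero
\cite{eucl}, one or two \cite{index}. For higher index there are an inductive
description by double extensions \cite{index} and a structure theorem for algebras
with a maximally isotropic centre \cite{centre}. For matter coupled to conformal
supergravity, gauge groups were found in \cite{GGHN}, and more in \cite{LS} by
testing fundamental and bifundamental representations. In Poincar\'e supergravity,
Deger, Eloy and Samtleben \cite{DES} classified the ${\cal N}=(8,0)$ AdS$_3$ vacua
for $n\le8$, as a first step towards all fully supersymmetric AdS$_3$ vacua.

In this note we treat the three problems together. In section 2 we extend the
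classification of 3-algebras to arbitrary index, under a hypothesis that is
automatic for index at most two. In section 3 we find all solutions with
$S^2\neq0$, and all solutions with compact or semisimple gauge group. In section 4
we show that the hypothesis of section 2 is precisely the condition for unbroken
supersymmetry in supergravity with $S=0$. The two lists together then give every
gauging with a fully supersymmetric vacuum, for all $n$ and all $(p,q)$.

All spaces are finite-dimensional, and signature $(r,s)$ means $r$ negative and $s$
positive directions. We identify vectors with one-forms. If a subspace $X$ is
$\g$-invariant, so is $X^\perp$, and the symmetry of $\Theta$ gives
\begin{equation}\label{perp}
\Theta(X,X^\perp)=0\;.
\end{equation}

\section{Superconformal gaugings in arbitrary signature}

In this section $S=0$. The $\g$-invariant subspaces are the ideals of $V$, and the
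fundamental identity can also be written as
\begin{equation}\label{FI2}
\Theta([x,y,z],w)=\Theta(y,z)\Theta(x,w)+\Theta(z,x)\Theta(y,w)
+\Theta(x,y)\Theta(z,w)\;.
\end{equation}
We call a maximal negative-definite subspace $P$ with $[P,P,P]\subset P$ a
\emph{timelike subalgebra}. It exists if the multiplets with wrong-sign kinetic
terms can be chosen to close among themselves. For index at most two this is no
restriction.

Let $\A$ denote $\R^4$ with $[e_a,e_b,e_c]=\varepsilon_{abcd}e_d$. We use two known
theorems. A 3-algebra with definite metric is an orthogonal sum of its centre and
copies of $\A$ \cite{eucl}. The only simple complex 3-algebra is $\A\otimes\C$
\cite{Ling}.

Consider the following algebras.
\begin{itemize}
\item[(a)] A line of either signature, with $F=0$.
\item[(b)] $\R^{r,4-r}$ with $r\ne3$, and $F$ a nonzero multiple of the volume form.
\item[(c)] $\A\otimes\C$ regarded as a real algebra, with metric
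${\rm Re}(\gamma\,z\cdot z)$ and ${\rm Re}\,\gamma\neq0$.
\item[(d)] $\A\oplus\epsilon\A\oplus E$, where $\epsilon^2=0$. The norm of
$x+\epsilon x'$ is $-t\,x\cdot x+2x\cdot x'$ with $t>0$. The space $E$ is positive
definite and orthogonal to the rest. It carries an orthogonal representation $\rho$
of $\mathfrak{so}(4)$, which is any sum of representations
$(\frac\ell2,\frac\ell2)$ with $\ell\ge1$. The bracket on $\A\oplus\epsilon\A$ is
$\epsilon$-linear, and the only other components of $F$ are
$F(x,y,e,e')=\ip{\rho([x,y,\cdot\,])e}{e'}$ for $x,y\in\A$.
\item[(e)] An orthogonal sum
$\R^{d,d}\oplus\bigoplus_i\fk_i\oplus\bigoplus_\beta\R^{0,2}_\beta$ with
\begin{equation}\label{Fe}
F=\sum_i\kappa_i\wedge f_i+\sum_\beta\xi_\beta\wedge\zeta_\beta\wedge{\rm vol}_\beta\;.
\end{equation}
Here $\kappa_i,\xi_\beta,\zeta_\beta$ lie in one null $d$-plane $I\subset\R^{d,d}$.
Each $\fk_i$ is a compact simple Lie algebra with positive invariant metric, or
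$\mathfrak{sl}(2,\R)$ with an invariant metric of index one, and
$f_i=\ip{[\cdot,\cdot]}{\cdot}$.
\end{itemize}
The tensors (d) are those of the Kaluza-Klein supergravities of \cite{KK}. The
algebras (e) with compact $\fk_i$ occur in \cite{centre}. What we add is that the
list is complete.

Let us first check that these are solutions. The fundamental identity is the
vanishing of ${\cal Q}(a,b;c,d,e,f)=(\Theta(a,b)F)(c,d,e,f)$, which is a sum of
inner products of two brackets. Cases (a)--(c) are clear. In (e) each term of
\eqref{Fe} is a solution, by the Jacobi identity or because it is decomposable.
Brackets coming from different terms are orthogonal, so the sum is a solution. A
timelike subalgebra is spanned by a negative $d$-plane in $\R^{d,d}$ and a compact
generator of each $\mathfrak{sl}(2,\R)$.

In (d) the brackets $[\A,\A,\epsilon\A]$ and $[\A,E,E]$ lie in $\epsilon\A$. Hence
the only components of ${\cal Q}$ that involve $E$ have four arguments in $\A$ and
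two in $E$. If both $E$ arguments are among the last four, the condition is
\eqref{QC} on $E$, which says that $\rho$ is a representation. If one of them is,
the condition is \eqref{FI2} on $E$. On basis vectors this follows from \eqref{QC}
unless all four are distinct, and then it reads
\begin{equation}\label{pf}
\varepsilon^{abcd}\rho(e_a\wedge e_b)\,\rho(e_c\wedge e_d)=0\;.
\end{equation}
This equates the two $\mathfrak{su}(2)$ Casimirs, and so selects exactly the
representations $(\frac\ell2,\frac\ell2)$, in agreement with \cite{Dz}. The last
component is fixed by the others, since the totally antisymmetric part of
${\cal Q}$ vanishes for every four-form. A timelike subalgebra is $\A$.

We now turn to completeness. Let $V$ have a timelike subalgebra $P$.

\emph{Reduction to one summand.} Let $\pi$ be the orthogonal projection onto a
nondegenerate subspace $X$. The orthogonal complement of $\pi P$ in $X$ is
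$X\cap P^\perp$, which is positive definite. Therefore
\begin{equation}\label{proj}
\pi P\ \text{is nondegenerate and has the same index as}\ X\;.
\end{equation}
If $X$ is an ideal, $\pi P$ is a quotient of $P$, hence a sum of a centre and copies
of $\A$. By invariance of the metric these pieces are orthogonal and each $\A$ is
definite. The negative copies, together with a maximal negative subspace of the
centre, form a timelike subalgebra of $X$. We may thus assume that $V$ has no proper
nonzero nondegenerate ideal, and that $\dim V>1$.

\emph{Simple algebras.} If $V$ has no nonzero null ideal, then $X\cap X^\perp=0$ for
every ideal $X$, so $V$ is simple. It is then four-dimensional or equal to
$\A\otimes\C$. In dimension four a definite 3-plane is never closed, which gives
(b). On $\A\otimes\C$ the invariant metrics are ${\rm Re}(\gamma\,z\cdot z)$, of
index four. An abelian real 4-plane is a complex 2-plane and cannot be definite.
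Hence $P\cong\A$, and $P=g\R^4$ for a complex automorphism $g$. Such a $g$ obeys
$gg^T=\det g=\pm1$, so the metric on $P$ is $\pm{\rm Re}\,\gamma$ times the
Euclidean one. Both signs occur, for $\R^4$ and $i\R^4$. This gives (c).

\emph{Decomposition along a null ideal.} In the remaining case let $I\ne0$ be
maximal among the null ideals. The intersection $Q=P\cap I^\perp$ is an ideal of
$P$. Its orthogonal complement $D$ in $P$ is another one, and
\begin{equation}\label{DQ}
[D,Q,P]=0\;.
\end{equation}
Since $P^\perp\cap I=0$, we have $P+I^\perp=V$. Hence $D$ is dual to $I$ and
\begin{equation}
V=D\oplus W\oplus I\;,\qquad W=(D\oplus I)^\perp\cong I^\perp/I\;.
\end{equation}
The subspace $Q$ is maximal negative definite in $W$. We let $\g$ act on $W$ through
$I^\perp/I$. By maximality of $I$ this module has no null submodule. It is therefore
an orthogonal sum of irreducible modules $W_\alpha$. By \eqref{perp}, $F$ vanishes
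if two arguments lie in different $W_\alpha$, or if one lies in $I$ and another in
$I^\perp$. Moreover $F(D,D,D,W)=0$, because $D$ is a subalgebra.

We will use that a nonzero ideal of the image of $\g$ in $\mathfrak{so}(W_\alpha)$
acts completely reducibly. It also has no invariant vectors, since these would form
a proper $\g$-submodule.

\emph{Four arguments in $W_\alpha$.} Suppose that $F$ is nonzero on $W_\alpha$, and
let $Y$ be the ideal $W_\alpha\oplus I$. The inner derivations of the 3-algebra
$Y/I$ form an ideal of the kind just described. So $Y/I$ is a sum of simple ideals.
Derivations preserve each of them, and therefore $Y/I$ is simple.

The ideal $[Y,Y,Y]$ of $V$ maps onto $Y/I$, and the bracket on $Y$ factors through
$\Lambda^3(Y/I)$. If $\dim Y/I=4$, this gives $\dim[Y,Y,Y]\le4$. If
$Y/I=\A\otimes\C$, we complexify. The preimages of the two simple factors are
orthogonal ideals, their mixed brackets vanish by \eqref{perp}, and
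$\dim[Y,Y,Y]\le8$. In both cases $[Y,Y,Y]$ is a complement of $I$ in $Y$. It is
then a proper nondegenerate ideal, which we excluded. We conclude that $F$ vanishes
on $I^\perp$.

\emph{Three arguments in $W_\alpha$.} For $x\in V$ and $w\in W_\alpha$, let
$\varphi_x(w)$ be the action of $\Theta(x,w)$ on $W_\alpha$. It depends only on $x$
modulo $I^\perp$. For $T\in\g$ we have
\begin{equation}\label{equi}
[T,\varphi_x(w)]=\varphi_{Tx}(w)+\varphi_x(Tw)\;.
\end{equation}
These operators thus span an ideal $\fk$, which we assume to be nonzero. Since
$\Theta(V,I^\perp)$ maps $V$ into $I^\perp$, each $\varphi_x:W_\alpha\to\fk$ is
$\fk$-equivariant. Then $W_\alpha=\fk W_\alpha$ implies $\fk=[\fk,\fk]$. As $\fk$ is
reductive, it is semisimple. Its simple factors are ideals in the image of $\g$, so
none of them has invariant vectors.

Pick $x_0\in D$ with $\varphi_{x_0}\neq0$. The image of $\varphi_{x_0}$ is a nonzero
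ideal of $\fk$. It annihilates the kernel, because
$\varphi_{x_0}(w')w=-\varphi_{x_0}(w)w'$. Hence $\varphi_{x_0}$ is injective. A
simple factor in its image would be invariant under any other simple factor.
Therefore $\fk$ is simple, and $\varphi_{x_0}$ identifies $W_\alpha$ with $\fk$.

By \eqref{DQ}, the projection of $Q$ to $\fk$ is abelian. By \eqref{proj}, applied
inside $W$, it contains a maximal negative subspace $\ft$ of $\fk$. If $\ft=0$, then
$\fk$ is compact with positive metric. Otherwise ${\rm ad}\,\ft$ preserves the
definite spaces $\ft$ and $\ft^\perp$, so $\ft$ lies in a maximal compact subalgebra
$\mathfrak u$. If $\fk$ is complex, every invariant metric has index
$\dim\mathfrak u$. If it is not, the metric is a positive multiple of the Killing
form, and again has this index. So $\mathfrak u=\ft$ is abelian, and
$\fk=\mathfrak{sl}(2,\R)$ with index one.

In either case only real scalars commute with ${\rm ad}\,\fk$. It follows that $\g$
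acts on $W_\alpha$ through $\fk$, and that $\varphi_x=\kappa(x)\varphi_{x_0}$ for a
linear form $\kappa$ on $D$. Equation \eqref{equi} now gives $\kappa([D,D,D])=0$.
For $x,y\in D$ let $a(x,y)\in\fk$ be the action of $\Theta(x,y)$. Taking
$w\in W_\alpha$ in \eqref{FI2} gives $\kappa\wedge a=0$, so that
\begin{equation}\label{av}
a(x,y)=\kappa(x)v(y)-\kappa(y)v(x)\;,\qquad v(x)=a(x_0,x)\;.
\end{equation}

\emph{Two arguments in $W_\alpha$.} On the other $W_\alpha$, where $\fk=0$, only
$\Theta(D,D)$ acts. It acts nontrivially, since otherwise $W_\alpha$ would be a
nondegenerate central ideal. It annihilates $Q$ by \eqref{DQ}. Hence $Q$ projects
to zero in $W_\alpha$, and $W_\alpha$ is positive definite by \eqref{proj}.

\emph{Nonabelian $D$.} Write $D=\A\oplus D'$ as an orthogonal sum of ideals, and
consider the operators $\Theta(D,D)$ on $W$. By \eqref{QC}, those in $\Theta(\A,D')$
commute with all the others. Taking $x,y,z\in\A$ and $w\in D'$ in \eqref{QC} then
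shows that they vanish. Taking $x,y\in\A$ and $z,w\in D'$ in \eqref{FI2} gives
\begin{equation}\label{prod}
\Theta(\A,\A)\,\Theta(D',D')=0\qquad\text{on }W\;.
\end{equation}
Let $E$ be the sum of the $W_\alpha$ on which $\Theta(\A,\A)\ne0$. Since
$\kappa(\A)=0$, equation \eqref{av} shows that $E$ contains none of the Lie algebras
$\fk$. On each $W_\alpha\subset E$ the common kernel of $\Theta(\A,\A)$ is a proper
submodule, hence zero. So $\Theta(D',D')E=0$ by \eqref{prod}. No component of $F$
now connects $\A\oplus E\oplus(I\cap D'^\perp)$ with its orthogonal complement. This
nondegenerate ideal must be all of $V$. With \eqref{pf} we obtain (d).

\emph{Abelian $D$.} Now the operators $\Theta(D,D)$ commute. A summand $W_\alpha$
with $\fk=0$ is then a positive plane, rotated by $\Theta(x,y)$ at some rate
$b(x,y)$. Equation \eqref{FI2} gives $b\wedge b=0$, so $b=\xi\wedge\zeta$. On each
$\fk_i$ the values of $v$ in \eqref{av} commute. As in \cite{centre}, they can be
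removed by a null rotation. Combine them into $v:D\to W$, let $v^*:W\to I$ be the
adjoint, and consider the isometry that fixes $I$ and acts as
\begin{equation}
x\mapsto x+vx-\tfrac12v^*vx\quad(x\in D)\;,\qquad w\mapsto w-v^*w\quad(w\in W)\;.
\end{equation}
In the pull-back of \eqref{Fe}, the terms linear in $v$ reproduce \eqref{av}. The
higher terms vanish because the values of $v$ commute. This pull-back is therefore
our $F$, and we obtain (e).

Altogether we have shown the following.

\noindent{\bf Result 1.} \emph{A metric 3-algebra of any signature has a timelike
subalgebra if and only if it is an orthogonal sum of algebras of types}
(a)--(e).

\section{Extending to Supergravity}

We now allow $S\neq0$ and take $\dim V\ge3$. Both $F$ and $S$ can then be recovered
from \eqref{theta}, by antisymmetrizing and by taking traces. So \eqref{QC} says
that each of them is $\g$-invariant. The invariance of $S$ reads
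\begin{equation}\label{invS}
0=\ip{\Theta(x,y)Sz}{z}
=F(x,y,Sz,z)+\tfrac12\ip{S^2y}{z}\ip{x}{z}-\tfrac12\ip{S^2x}{z}\ip{y}{z}\;.
\end{equation}
For $x=z$ the first term drops out, and we learn that every non-null vector is an
eigenvector of $S^2$. Thus $S^2$ is a scalar. Inserting this into \eqref{invS} and
polarizing in $z$, we find
\begin{equation}\label{S2}
S^2=c\;,\qquad F(x,y,Sz,w)=F(x,y,z,Sw)\;.
\end{equation}
Components of these relations at a chiral vacuum appear as eqs.~(3.3) of \cite{DES}.

Suppose that $c=\lambda^2>0$. Then $V=V_+\oplus V_-$ is the orthogonal sum of the
eigenspaces $S=\pm\lambda$. By \eqref{S2} the form $F$ has no mixed components, and
by \eqref{theta} neither has $\Theta$. The quadratic constraint splits into two
independent problems,
\begin{equation}\label{block}
\Theta(x,y)=[x,y,\cdot\,]\pm\lambda\,x\wedge y\qquad\text{on }V_\pm\;.
\end{equation}
We call a solution with $S=\lambda\neq0$ a \emph{block}. For $c<0$ the same argument
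applies to $V\otimes\C$. The two eigenspaces are then conjugate, and $V$ is a
complex block regarded as a real space.

A block has a triple product $\Theta(x,y)z$ that is antisymmetric in $x,y$, acts by
skew derivations, and obeys
\begin{equation}
\Theta(x,y)y=(x|y)y-(y|y)x\;,\qquad (x|y)=-\lambda\ip{x}{y}\;.
\end{equation}
These are the axioms of Okubo's orthogonal triple systems \cite{Okubo}. Such a
system of dimension at least two is simple if its form is nondegenerate. Over any
field of characteristic zero the simple ones are of orthogonal, unitarian,
symplectic, $D_\mu$, $G$ or $F$ type (\cite{EKO}, Theorem 4.3; \cite{Eld},
Proposition 4.4 and Theorem 4.7). They are defined, respectively, by a quadratic
form, a hermitian form over a quadratic algebra, a hermitian form over a quaternion
algebra, a volume form in four dimensions, the imaginary octonions, and the triple
cross product of octonions. Split algebras are included. Table 1 states this theorem
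over $\R$ in our notation. The complex blocks are the complexifications of its
entries.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|c|}
\hline
type & $F/\lambda$ & gauge group & signature\\ \hline\hline
orthogonal & $0$ & $SO(r,s)$ & $(r,s)$\\
unitary & $\frac12\omega^2$ & $U(r,s)$, $r+s\ge3$ & $(2r,2s)$\\
split unitary & $-\frac12\omega^2$ & $GL(m,\R)$, $m\ge3$ & $(m,m)$\\
quaternionic & $\frac12(\omega_1^2+\omega_2^2+\omega_3^2)$
 & $Sp(r,s)\times Sp(1)$, $r+s\ge2$ & $(4r,4s)$\\
split quaternionic & $\frac12(\omega_1^2-\omega_2^2-\omega_3^2)$
 & $Sp(2m,\R)\times SL(2,\R)$, $m\ge2$ & $(2m,2m)$\\
four-dimensional & $\mu\,{\rm vol}$, $\mu\ne0$ & $SO(r,4-r)$ & $(r,4-r)$\\
exceptional & $\frac12\psi$ & $G_2$ & definite\\
 & & $G_{2(2)}$ & $(3,4)$, $(4,3)$\\
 & $\frac13\Phi$ & $Spin(7)$ & definite\\
 & & $Spin(4,3)$ & $(4,4)$\\ \hline
\end{tabular}
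\caption{The real blocks. Groups are given up to covering, and
$\omega^2=\omega\wedge\omega$. In the four-dimensional case with $r$ even and
$\mu=\pm1$, only one chiral factor is gauged.}
\end{table}

In the table $\omega_i(x,y)=\ip{J_ix}{y}$. The skew operators $J_i$ are the one or
three imaginary units, with $J_i^2=-\eta_i$ and $\eta_i=\pm1$. For the unitary and
quaternionic rows, split or not, we set $J(x,y)=\sum_i\eta_i\omega_i(x,y)J_i$. Then
\begin{align}
[x,y,z]&=\lambda\big(J(x,y)z+J(y,z)x+J(z,x)y\big)\;,\label{clbr}\\
\Theta(x,y)&=\lambda\Big(x\wedge y+\sum_i\eta_i\,J_ix\wedge J_iy+J(x,y)\Big)\;.\label{clth}
\end{align}
The sum of the first two terms in \eqref{clth} commutes with every $J_i$, which
makes the invariance of $F$ manifest. The four-forms $\psi$ and $\Phi$ are the
coassociative and Cayley forms. Their signs are such that $\Theta$ is proportional
to the projector onto the gauge algebra. The $G_2$ block is the example of
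\cite{BRH}.

It remains to consider $c=0$. Assume that $\g$ acts completely reducibly, as it does
for every compact or semisimple gauge group. Suppose that $S\ne0$, and let $X$ be an
invariant complement of $\ker S$. Choose $x\in X$ with $\ip{Sx}{x}\ne0$. For
$y\in X^\perp$ we have $\Theta(x,y)x=0$ by \eqref{perp}, that is,
\begin{equation}
\big(\ip{Sx}{x}+\ip{x}{x}S\big)\,y=\ip{Sy}{x}\,x\;.
\end{equation}
The operator on the left is invertible, so $\dim\ker S=\dim X^\perp\le1$. This
contradicts $S^2=0$ in dimension at least three. Hence $S=0$, and $V$ is a direct
sum of minimal ideals. Each is central or simple, and a simple one is orthogonal to
the others because it is spanned by its own brackets. This proves

\noindent{\bf Result 2.} \emph{Every solution with $\dim V\geq3$ has $S^2=c$. The
solutions with $c>0$ are exactly the orthogonal sums of two blocks from table 1 with
opposite values of $\lambda$, one of which may be empty. Those with $c<0$ are
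exactly the complex blocks with imaginary $\lambda$. If $c=0$ and $\g$ acts
completely reducibly, then $S=0$ and $V$ is an orthogonal sum of a centre and simple
3-algebras.}

In particular, on $\R^{8,n}$ the case $c<0$ requires $n=8$. The gauge groups are
$SO(8,\C)$, $GL(4,\C)$, $Sp(4,\C)\times SL(2,\C)$ and $Spin(7,\C)$.

Let us apply table 1 to superconformal matter coupled to ${\cal N}=8$ conformal
supergravity. We use the superspace criterion of \cite{GGHN,LS}, see eqs.~(1.15) and
(1.34) of \cite{LS}. Take the scalars $X^I$ in the ${\bf 8}_v$. The criterion
concerns $\Theta(X^I,X^J)X^K$ plus a super-Cotton term that does not depend on
$\Theta$. This expression lies in
${\bf 28}\otimes{\bf 8}_v={\bf 8}_v\oplus{\bf 56}_v\oplus{\bf 160}_v$. It must be
absorbed by a fermion shift in ${\bf 8}_s\otimes{\bf 8}_c={\bf 8}_v\oplus{\bf 56}_v$,
so its ${\bf 160}_v$ part must vanish.

The $SO(N)$ tensor $\lambda\,x\wedge y$ passes this test, with $\lambda\neq0$ fixed
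by the gravitational coupling \cite{GGHN}. Any other tensor passes if and only if its
difference $\Theta'$ from this one contributes no ${\bf 160}_v$. The highest-weight
component of that contribution is $\Theta'(x,y)x$, with $x=X^1+iX^2$ and
$y=X^3+iX^4$. It vanishes identically if and only if $\Theta'$ is a four-form. So
the allowed gaugings are exactly the blocks. For $N$ multiplets of positive norm the
complete list is
\begin{equation}
SO(N)\;,\quad U(N/2)\;,\quad Sp(N/4)\times Sp(1)\;,\quad G_2\;,\quad Spin(7)\;,
\end{equation}
together with the one-parameter family at $N=4$. The quaternionic series with
$N\ge8$ is absent from table 1 of \cite{LS}.

\section{The supersymmetric Vacua}

We return to Poincar\'e supergravity, $V=\R^{8,n}$. A point of the scalar manifold
is a negative-definite 8-plane $P$. By eqs.~(2.13)--(2.18) of \cite{DES}, it is a
vacuum preserving all supersymmetries if and only if the fermion shift $A_2$
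vanishes. This means $F(P,P,P,P^\perp)=0$ and $\ip{SP}{P^\perp}=0$, or
\begin{equation}\label{susy}
[P,P,P]\subset P\;,\qquad SP\subset P\;.
\end{equation}
The tensors of \cite{DES} are $\theta_{MNPQ}=F_{MNPQ}$ and
$\theta_{MN}+\frac12\theta\,\eta_{MN}=-\frac12S_{MN}$. Their gravitino mass matrix
becomes $A_1=-\frac12\Delta$, where
\begin{equation}\label{Delta}
\Delta=\tfrac1{24}\Gamma^{IJKL}F_{IJKL}+\tfrac14{\rm tr}_PS
\end{equation}
acts on chiral spinors of $P$. The vacuum is Minkowski if $\Delta=0$. Otherwise it
is AdS$_3$, and $(p,q)$ is the signature of $\Delta$.

By \eqref{susy}, $S$ is self-adjoint on the definite spaces $P$ and $P^\perp$. It is
therefore diagonalizable over $\R$, so either $S=0$ or $c>0$.

For $S=0$, condition \eqref{susy} says that $P$ is a timelike subalgebra. The
gaugings are thus those of Result 1 with total index eight. In a suitable
orthonormal basis $F|_P=a\,e^{1234}+b\,e^{5678}$, and $\Delta$ has the eigenvalues
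$\pm(a+b)$, four times each. The vacuum is Minkowski or has ${\cal N}=(4,4)$.

To separate these cases, call a summand \emph{curved} if it is of type (b) with
$r=4$, (c) or (d). Each has index four, so there are at most two. A factor $\A$ of
$P$ projects to each summand either trivially or injectively. The solvable types (a)
and (e) and the indefinite algebras (b) contain no copy of $\A$. To be negative, the
factor must therefore project injectively to a curved summand. No curved summand
contains $\A\oplus\A$, since (c) is simple and (d) has a solvable ideal of
codimension four. Conversely, the projection of $P$ to a curved summand contains a
negative 4-plane by \eqref{proj}. Such a plane is never abelian. We saw this for
(c), and in (d) it maps isomorphically to the quotient $\A$. So without curved
summands all fully supersymmetric vacua are Minkowski, and with exactly one they are
all AdS$_3$. With two they are AdS$_3$ unless $a+b=0$.

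For $c>0$ we have $P=P_+\oplus P_-$, with $P_\pm$ a maximal negative subspace of the
block $V_\pm$ that is closed under the bracket. We determine these block by block,
dropping the subscript. In an orthogonal block, or if the index is at most two,
every $P$ is closed. In a negative-definite block $P$ is the whole block. In a
four-dimensional block of index three with $\mu\ne0$ there is no closed $P$. In what
follows $\dim P\ge3$.

Consider the blocks \eqref{clbr}. The algebra $\Theta(P,P)$ preserves $P$ and
$P^\perp$, so its elements are semisimple with imaginary eigenvalues. By
\eqref{clth}, the span $\fa$ of $J(P,P)$ is a subalgebra. In the split quaternionic
case it is the projection of $\Theta(P,P)$ to $\mathfrak{sl}(2,\R)$, and so consists
of compact generators. This leaves three possibilities.

If $\fa=0$, then $P$ is orthogonal to every $J_iP$. For a complex structure $J_i$
this contradicts the maximality of $P$. Hence the block is split unitary and $P$ is
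Lagrangian for $\omega$. Such a $P$ is the graph of a definite symmetric form, and
these make up one $GL(m,\R)$ orbit.

If $\fa=\R J$ with $J^2=\mp1$, choose $x,y\in P$ with $\ip{Jx}{y}\ne0$. Choose also
a nonzero $z\in P$ orthogonal to $Jx$ and $Jy$. Then \eqref{clbr} gives $Jz\in P$,
which forces $J^2=-1$. The brackets $[z,Jz,w]$ now give $JP=P$. In a unitary block
this says that $P$ is complex, and such $P$ form one orbit. In a quaternionic block
$P$ would be orthogonal to $J'P$ for another complex structure $J'$, which is
impossible. In a split quaternionic block we may take $J=J_1$, and then
$J_2P=P^\perp$. The reflection in $P$ has the form $j\otimes J_1$ on
$\R^{2m}\otimes\R^2$, with $j$ a complex structure compatible with the symplectic
form. These again form one orbit.

If $\fa=\mathfrak{sp}(1)$, the block is quaternionic. Split $J_i|_P$ into
$\Omega_i:P\to P$ and $B_i:P\to P^\perp$. With positive norms on both spaces,
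closure and the orthogonality of $J_i$ read
\begin{equation}\label{quat}
\sum_i\omega_i\wedge B_i=0\quad\text{on }P\;,\qquad
|\Omega_ix|^2=|x|^2+|B_ix|^2\;.
\end{equation}
Each $\omega_i$ is thus nondegenerate on $P$, also after any rotation of the $J_i$.
We claim that all $B_i$ vanish. If not, some component of \eqref{quat} is a relation
$\sum\omega_i\wedge\beta_i=0$ with one-forms $\beta_i$ that are not all zero. After
a rotation, $\beta_1,\dots,\beta_l$ are independent and the others vanish. Then
$\omega_1\wedge\beta_1\wedge\dots\wedge\beta_l=0$, so $\omega_1$ vanishes on a
subspace of codimension $l\le3$. This is impossible for $\dim P\ge8$.

For $\dim P=4$, table 1 shows that $\Theta(P,P)$ acts on $P$ as $\mathfrak{so}(4)$
or as one chiral half. The $\Omega_i$ form an irreducible triplet under it. Hence
$\Omega_i=\tau K_i$, for orthogonal complex structures with $K_1K_2=K_3$. Closure
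becomes $\sum B_iK_i=0$. Take the $P\to P$ part of
$J_jJ_i=-\delta_{ji}+\varepsilon_{jik}J_k$, multiply by $K_i$ on the right and sum
over $i$. This gives $3\tau^2=1+2\tau$. Since $|\tau|\ge1$ by \eqref{quat}, we get
$\tau=1$ and $B_i=0$. So $P$ is a quaternionic subspace, and these form one orbit.
All the subspaces found in the three cases are indeed closed under \eqref{clbr}.

For $G_{2(2)}$ the bracket is a multiple of the associator. A definite 3-plane is
therefore closed if and only if it is the imaginary part of a quaternion subalgebra.
Since $\psi$ is dual to the octonionic three-form, a definite 4-plane is closed if
and only if its complement is such a 3-plane. For $Spin(4,3)$ the self-duality of
$\Phi$ shows that $P$ is closed if and only if $P^\perp$ is. One of the two has
positive octonionic norm, and can be rotated to contain $1$. It is then closed if
and only if it is a quaternion subalgebra. The definite quaternion subalgebras of
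the split octonions are conjugate under $G_{2(2)}$, so in each case there is one
orbit.

Finally, we evaluate \eqref{Delta}. The spaces $P_\pm$ are themselves definite
blocks. We choose the sign of $\lambda$ such that $\dim P_+\ge\dim P_-$. If both
dimensions are four, the trace term vanishes and $\Delta=\pm(a+b)$ as before.
Otherwise $F$ vanishes on $P_-$, and the trace term is
$\frac12\lambda(\dim P_+-4)$.

On $\C^m$ let $\Gamma^{2k-1,2k}=i\sigma_k$ and $\sigma=\sum_k\sigma_k$. The form
$\frac12\omega^2$ acts on spinors as
$-\sum_{k<k'}\sigma_k\sigma_{k'}=\frac12(m-\sigma^2)$. On $\mathbb H^2$ the three
such terms add up to $6-8j(j+1)$, where $j$ is the $Sp(1)$ spin. The two chiral
spinors are $({\bf 5},{\bf 1})\oplus({\bf 1},{\bf 3})$ and $({\bf 4},{\bf 2})$. The
forms $\psi$ and $\Phi$ equal $\frac12\omega^2$, with $m=3$ and $m=4$, plus a term
that acts only on the $SU(m)$ singlets. Invariance and tracelessness then fix their
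eigenvalues. These are $(1,\dots,1,-7)$ for $\psi$. For $\Phi$ they are
$(2,\dots,2,-14)$ on one chirality and zero on the other. The outcome is table 2.
In every row $\Delta^2$ is a multiple of the identity. This is required by the
supersymmetric Ward identity, and provides a check of the coefficients in table 1.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c||c|c|}
\hline
$P_+$ & gauge group on $V_+$ & $(p,q)$ & $|\Delta/\lambda|$\\ \hline\hline
$\R^r$, $5\le r\le8$ & $SO(r,s)$, $GL(r,\R)$ & $(8,0)$ & $(r-4)/2$\\
$\C^3$ & $U(3,s)$, $Sp(6,\R)\times SL(2,\R)$ & $(6,2)$ & $2$\\
${\rm Im}\,\mathbb O$ & $G_2$ & $(7,1)$ & $2$\\
$\C^4$ & $U(4,s)$, $Sp(8,\R)\times SL(2,\R)$ & $(8,0)$ or $(6,2)$ & $2$ or $4$\\
$\mathbb H^2$ & $Sp(2,s)\times Sp(1)$ & $(8,0)$ or $(5,3)$ & $2$ or $8$\\
$\mathbb O$ & $Spin(7)$ & $(8,0)$ or $(7,1)$ & $2$ or $8/3$\\ \hline
\end{tabular}
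\caption{All fully supersymmetric AdS$_3$ vacua with $p\ne q$, up to
$p\leftrightarrow q$. The block $V_-$ is any entry of table 1 of index
$8-\dim P_+$, except the four-dimensional type with $r=3$. The alternatives in the
last three rows correspond to the two orientations of $P$.}
\end{table}

\noindent{\bf Result 3.} \emph{For any $n$, a gauging of ${\cal N}=8$ supergravity
has a fully supersymmetric vacuum if and only if one of the following holds.}
\begin{itemize}
\item[(i)] \emph{$S=0$, and $\R^{8,n}$ is an orthogonal sum of 3-algebras of types}
(a)--(e).
\item[(ii)] \emph{$\R^{8,n}$ is an orthogonal sum of two blocks with opposite
$\lambda$, neither of which is of the four-dimensional type with $r=3$.}
\end{itemize}
\emph{In case} (i)\emph{, and in case} (ii) \emph{with two blocks of index four, the
vacuum is Minkowski or has ${\cal N}=(4,4)$. All other vacua are listed in table 2.}

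\section{Discussion}

The embedding tensor analysis of \cite{BRH} reduced the construction of
${\cal N}=8$ gauge theories to a quadratic equation. We have solved it whenever
$S^2\ne0$, whenever the gauge group acts completely reducibly, and whenever there is
a fully supersymmetric supergravity vacuum. The relation with supergravity proposed
in \cite{BRH} works in both directions. Unbroken local supersymmetry singles out a
class of 3-algebras that can be listed in every signature. In turn, this list
supplies the supersymmetric gaugings with $S=0$.

Many individual entries were known, see \cite{sugra,KK,DES,centre}. The groups
$SO(8,n_+)\times U(3)$, $GL(5)\times GL(3)$ and $SO(5,n-4)\times G_{2(2)}$ of
\cite{DES}, for instance, are pairs of blocks. The classification of a single block
is due to \cite{EKO}. It rests on a correspondence with Lie superalgebras, similar
to the one known for Chern-Simons theories with less supersymmetry \cite{super}.
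Our contributions are Result 1, the reduction of the general constraint to blocks in
Result 2, and the determination of the vacua in Result 3.

Some questions remain open. We have not classified the solutions with $S^2=0$ that
are not completely reducible and have no subspace $P$ obeying \eqref{susy}. They
include arbitrary four-forms on a null subspace, so no short list can be expected.
In case (i) of Result 3 we have listed the gaugings, but have not described the set
of all vacua within each of them. For conformal supergravity we have worked with the
superspace criterion of \cite{GGHN,LS}. It would be useful to write out the
component action of the $Sp(m)\times Sp(1)$ theories, and to find out whether they
describe branes.

\end{document}
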